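# Regular Automorphisms of $\mathbf C^k$: Critical Measures and Lyapunov Exponents

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $f$ be a polynomial automorphism of $\mathbf C^k$ of degree $d\ge2$. We assume throughout that $f$ is *regular* in the sense of Sibony [Si]: the indeterminacy sets $I^\pm\subset\mathbf P^k$ of $f^{\pm1}$ are disjoint. In dimension two, every automorphism of positive entropy is conjugate to a regular one. Put $p=\dim I^-+1$ and $q=k-p$. Let $K^\pm$ be the sets of points with bounded forward/backward orbit, let $G^\pm$ be the Green functions, and let $U^+=\mathbf C^k-K^+$. With $dd^c=\frac i\pi\partial\bar\partial$, set
$$T=dd^cG^+,\qquad S=(dd^cG^-)^q,\qquad \mu=T^p\wedge S .$$
The measure $\mu$ is ergodic, and by De Thélin [DT1] it has $p$ positive and $q$ negative Lyapunov exponents. Our subject is the sum $\Lambda$ of the positive ones.

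For a polynomial in one variable, the exponent is $\log d+\sum G(c)$, summed over the critical points (Manning [Ma], Przytycki [Pr]). Bedford and Smillie [BS] found the corresponding formula for automorphisms of $\mathbf C^2$:
$$\Lambda=\log d+\int_{\{1\le G^+<d\}}G^+\mu_c .\tag{0.1}$$
Their critical measure $\mu_c$ counts the critical points of $G^+$ along unstable manifolds, weighted by the transverse measure of $S$. Formula (0.1) underlies Dujardin's proof that the exponents are continuous [Du] and the multiplier rigidity theorem of Cantat and Dujardin [CD]. Bedford and Jonsson [BJ] obtained a related formula for regular polynomial *endomorphisms* of $\mathbf C^k$, which have a critical hypersurface; there the map at infinity contributes an extra term. We know of no such formula for automorphisms when $k\ge3$.

In this paper we extend (0.1) to every regular automorphism in every dimension. If $p>1$, then $G^+$ is not pluriharmonic on $U^+$, and the definition of $\mu_c$ in [BS] does not apply. In addition, $f$ induces a nontrivial endomorphism $g$ of the possibly singular variety $I^-$. We write $\Lambda_\infty$ for the sum of the $p-1$ exponents of its equilibrium measure (see §1).

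Let $\mathrm{Gr}$ be the Grassmannian of $p$-planes in $\mathbf C^k$, and let $\omega=dd^c\log|v|$ be its Plücker form. On $M=\mathbf C^k\times\mathrm{Gr}$ we have the map $\hat f(z,E)=(f(z),Df_zE)$ and the projection $\mathrm{pr}:M\to\mathbf C^k$. The tangent planes of the unstable manifolds lift $S$ to a closed current $\hat S$ on $M$ (see §2). The measure
$$\kappa_n=\hat f^{n*}\omega\wedge T^{p-1}\wedge\hat S$$
records where $f^n$ bends the unstable manifolds. Our main result (Theorems 4.5 and 4.6) is:

**Theorem A.** *The measures $\mathrm{pr}_*\kappa_n$ converge on $U^+$ to a locally finite positive measure $\mu_c$. The measure $G^+\mu_c$ is invariant, and*
$$\Lambda=\log d+\Lambda_\infty+\int_{\{1\le G^+<d\}}G^+\mu_c .\tag{0.2}$$

The measure $\mu_c$ lives on tangencies. For $z\in U^+$, define the *super-stable space*
$$E^{ss}(z)=\Big\{\tau\in\mathbf C^k:\ \limsup_{n\to\infty}\frac{\log|Df^n_z\tau|}{\log|f^n(z)|}<1\Big\}.$$
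For $k=2$ this is the line $\ker\partial G^+$ of [BS, §1].

**Theorem B.** *For $\mu_c$ almost every $z$, the space $E^{ss}(z)$ has dimension $k-p$, and $E\cap E^{ss}(z)\neq0$ for some $E$ with $(z,E)\in\operatorname{supp}\hat S$.*

The plane $E$ here is a limit of tangent planes of unstable manifolds. For $p>1$ we do not assert that $z$ itself lies on an unstable manifold. For $p=1$ we prove this and more.

**Theorem C.** *Let $p=1$, with $k$ arbitrary. Then $\mu_c$ is the transverse integral of the critical points of $G^+$ on the unstable manifolds. Further, if $D\subset\mathbf C^k$ is any embedded holomorphic disk meeting $K^+$, and $\chi\ge0$ is a test function on $D$, then*
$$\lim_{t\to0}\ \frac{\log d}{\log(1/t)}\sum_{\substack{z\in\operatorname{Crit}(G^+|_D)\\ G^+(z)>t}}\chi(z)\,G^+(z)=(\Lambda-\log d)\int_D\chi\,dd^cG^+ .\tag{0.3}$$

Critical points are counted with multiplicity. Since $\Lambda_\infty=0$ when $p=1$, formula (0.1) is the case $k=2$ of (0.2). Formula (0.3) recovers the exponent from a single disk, for instance from any small neighborhood of a saddle point in its unstable manifold. It appears to be new even for $k=2$.

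Theorem A also gives $\Lambda\ge\frac{p+1}2\log d$. This improves the bound $\frac p2\log d$ that follows from [DT1], and the constant is optimal for every $p$.

The idea of detecting critical points by pulling back a curvature form comes from [BS, §§4–5]. Lifts of Green currents to Grassmann bundles were used by Dinh and Sibony [DS2]. The main difficulty for us is the convergence of $\mathrm{pr}_*\kappa_n$, because escaping orbits may pass repeatedly near the critical set of $g$. We first prove exponential estimates on the level sets of $G^+$, where the natural measures are permuted by $f$. A maximum principle then transfers them to the trace measure of $T^{p-1}\wedge\hat S$.

Pointwise estimates near infinity are collected in §1, and $\hat S$ is constructed in §2. The level sets are studied in §3. Theorems A, B and C are proved in §4, §5 and §6. The Appendix shows that the lower bound is sharp.

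## §1. The Differential near Infinity

Write $G=G^+$ and $I=I^-$, and let $\Pi$ be the hyperplane at infinity. Put $\alpha=\frac12dd^c\log(1+|z|^2)$ and $\beta=dd^c|z|^2$. Distances are Fubini–Study distances, scaled so that $\mathbf P^k$ has diameter 1; the distance to the empty set is 1. The letters $C,c$ denote positive constants that may change from line to line. We use the standard calculus of positive closed currents [De, Ch. III].

We need the following facts from [Si] and [DS1, Theorem 5.5.4]; they are summarized in [DT2, §1].

* We have $f(\Pi-I^+)=f(I)=I$, so $I$ is irreducible. Also $\overline{K^-}=K^-\cup I$. The iterates of $f$ converge to $I$ locally uniformly on $U^+$, and the forward orbit of a compact subset of $\mathbf C^k$ stays away from $I^+$.
* We have $G\circ f=d\cdot G$ and $K^+=\{G=0\}$. The function $\gamma=G-\frac12\log(1+|z|^2)$ extends continuously to $\mathbf P^k-I^+$, where we set $T=\alpha+dd^c\gamma$. In particular, $G-\log^+|z|$ is bounded on $K^-$.
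* We have $f_*S=d^pS$, and $S$ is the only positive closed current of bidimension $(p,p)$ and mass 1 supported on $\overline{K^-}$.

Let $F$ be the homogeneous part of $f$ of degree $d$. It maps $\mathbf C^k$ into the $p$-dimensional cone $X$ over $I$, and it has no zeros on $X-\{0\}$. Thus $DF$ has rank at most $p$, and $g=f|_I$ is finite of degree $d^{p-1}$. Writing a point of $K^-$ as $z=f(y)=F(y)+O(1+|y|^{d-1})$, we see that
$$\operatorname{dist}(z,I)\le Ce^{-G(z)/d}\qquad(z\in K^-).\tag{1.1}$$

Let $\mu_\infty=T^{p-1}\wedge[I]/\deg I$. Define $\operatorname{Jac}g$ on the regular part of $I$ by $g^*\alpha^{p-1}=(\operatorname{Jac}g)^2\alpha^{p-1}$, and put
$$\Lambda_\infty=\int\log\operatorname{Jac}g\ \mu_\infty .$$
On a desingularization of $I$, the integrand is a difference of quasi-psh functions. Since $T$ has continuous potentials there, such functions are integrable, and $\mu_\infty$ does not charge proper subvarieties. For $I=\mathbf P^{p-1}$ the next bound is contained in [BD].

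**Lemma 1.1.** *We have $\Lambda_\infty\ge\frac{p-1}2\log d$.*

**Proof.** The probability measures $\nu_n=(d^{-n}g^{n*}\alpha)^{p-1}/\deg I$ on $I$ satisfy $g_*\nu_{n+1}=\nu_n$. By Jensen's inequality,
$$0\le\int\log\frac{\nu_n}{\nu_0}\ \nu_n=2\sum_{i=1}^n\int\log\operatorname{Jac}g\ \nu_i-n(p-1)\log d .$$
Now $T-d^{-n}g^{n*}\alpha=d^{-n}dd^c(\gamma\circ g^n)$ on $I$. Integration by parts gives $\int u\,\nu_n\to\int u\,\mu_\infty$ for each quasi-psh $u$ on the desingularization. Divide the inequality by $n$ and let $n\to\infty$. ∎

The proof also shows that $\mu_\infty$ is $g$-invariant.

Let $A_n=\bigwedge^pDf^n$, with the Hilbert–Schmidt norm. Represent $E\in\mathrm{Gr}$ by a unit $p$-vector $v$, and define
$$J_n(z,E)=\log|A_n(z)v|,\qquad w_n=J_n-p(d^n-1)G,$$
$$\psi_n=\log\|A_n\|-p(d^n-1)G,\qquad j=\psi_2-\psi_1 .$$
Then $\hat f^{n*}\omega=\omega+dd^cJ_n$ and $w_{n+m}=w_n+w_m\circ\hat f^n$. The matrix $A_n$ has degree $p(d^n-1)$, with leading part $\bigwedge^pDF^n$. Hence $e^{w_n}$ and $e^{\psi_n}$ extend continuously over $\mathbf P^k-I^+$. Since $(Df)^{-1}$ is also polynomial, over $K^-$ we have
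$$-Cd^n(1+G)\le w_n\le\psi_n\le Cn,\qquad \psi_2\le\psi_1+C,\qquad |j|\le|\psi_2|+C.\tag{1.2}$$
Let $Z_0=I\cap\{\psi_2=-\infty\}$. This is a proper algebraic subset of $I$, because $F^2|_X$ is finite.

**Lemma 1.2.** *We have $\int j\,\mu_\infty=\log d+\Lambda_\infty$. On $K^-$ we have $\psi_2\ge C\log\operatorname{dist}(\cdot,Z_0)-C$.*

**Proof.** Take a generic $z\in X$ and put $y=F(z)$. The matrix $\bigwedge^pDF(z)$ has rank one, with image $\bigwedge^pT_yX$. So $\|\bigwedge^pDF^2(z)\|/\|\bigwedge^pDF(z)\|$ is the modulus of the Jacobian of $F|_X$ at $y$. Splitting off the radial direction, we find that this equals $d\,(|F(y)|/|y|)^p\operatorname{Jac}g([y])$. The function $\log|z|+\gamma([z])$ is multiplied by $d$ under $F$. It follows that
$$j=(\log d+\log\operatorname{Jac}g+p\gamma-p\gamma\circ g)\circ g$$
at generic points of $I$, which gives the first statement.

The function $b=\|A_2\|(1+|z|^2)^{-p(d^2-1)/2}$ is Lipschitz on $\mathbf P^k$ and comparable to $e^{\psi_2}$ near $\overline{K^-}$. By Łojasiewicz's inequality, $b\ge c\operatorname{dist}(\cdot,Z_0)^a$ on $I$ for some $a\ge1$. Let $z\in K^-$ and $\delta=\operatorname{dist}(z,Z_0)$. If $\operatorname{dist}(z,I)$ is less than a small multiple of $\delta^a$, then $b(z)\ge c\delta^a$. Otherwise (1.1) gives $G(z)\le C+C\log(1/\delta)$, and we apply (1.2). ∎

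**Lemma 1.3.** *Over $K^-$ we have*
$$\big|e^{w_2+\psi_1}-e^{w_1+\psi_2}\big|\le Ce^{-G},\tag{1.3}$$
$$\hat f^*\omega\le Ce^{-2w_1}\alpha+Ce^{-2G-4w_1}\omega,\tag{1.4}$$
$$e^{2\psi_2\circ f}f^{2*}\alpha\le Cf^{3*}\alpha+Ce^{-2G}\alpha .\tag{1.5}$$

**Proof.** These are clear on bounded sets, so we work near $I$. There $\operatorname{dist}(\cdot,\Pi)$ is comparable to $e^{-G}$.

The matrix $a=e^{-p(d-1)G}A_1$ is bounded, and it lies within $Ce^{-G}$ of a matrix $a_0$ of rank at most one. For every matrix $a'$ we have $|a'a_0v|\,\|a_0\|=|a_0v|\,\|a'a_0\|$. Taking $a'=a\circ f$ gives (1.3).

In the chart of $\mathbf P^k$ where the coordinate $z_i$ is largest, let $\tilde a=z_i^{-p(d-1)}A_1$. This matrix is holomorphic and has rank at most one on $\Pi$, so $\|\bigwedge^2\tilde a\|\le Ce^{-G}$. Along a tangent vector $(\dot z,\dot v)$, the point $[\tilde av]$ moves with speed
$$\frac{|\tilde av\wedge(\dot{\tilde a}v+\tilde a\dot v)|}{|\tilde av|^2}\le Ce^{-w_1}|\dot z|_\alpha+Ce^{-G-2w_1}|\dot v| .$$
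This is (1.4).

Finally, let $\zeta=[z]\in\Pi$ be near $I$, with $|z|=1$ and $b(\zeta)\ne0$. Put $B=DF(z)$ and $B'=DF(F(z))$. The Jacobian of $B'$ on the $p$-plane $\operatorname{Im}B$ has modulus at least $c\,b(\zeta)$. Since $B'$ is bounded, its least singular value on that plane is at least $c\,b(\zeta)$. The plane contains $F(z)$, so we may pass to quotients by the radial directions. This gives
$$b(\zeta)\,|Df\tau|_\alpha\le C|Df^2\tau|_\alpha\qquad(\tau\in T_\zeta\Pi),$$
which also holds when $b(\zeta)=0$. Since $d\ge2$, the differential $Df$ maps $T_\zeta\mathbf P^k$ into $T\Pi$. Hence $b(f\zeta)|Df^2\tau|_\alpha\le C|Df^3\tau|_\alpha$ for all $\tau\in T_\zeta\mathbf P^k$. Both sides are Lipschitz on the unit tangent bundle near $I$, and (1.5) follows. ∎

## §2. Lifting the Unstable Current

We construct $\hat S$ from Pesin unstable manifolds, since we will need to compute wedge products along the leaves. For a $p$-dimensional complex submanifold $W$ of an open subset of $\mathbf C^k$, put
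$$\hat W=\{(z,T_zW):z\in W\},\qquad m(W)=\int_WT^p .$$
We use two results from [DT2].

**(i)** ([DT2, §1.2]) If $\chi\ge0$ is a test function on $W$, then $d^{-pn}f^n_*(\chi[W])\to\big(\int_W\chi T^p\big)S$.

**(ii)** ([DT2, §2], using the partition of [LS] and extending [BLS]) There is a $\mu$-measurable partition whose atoms $W_0(x)$ are disjoint, relatively compact open subsets of the unstable manifolds $W^u(x)$. The sets $W_n(x)=f^nW_0(f^{-n}x)$ increase to $W^u(x)$. We have $0<m(W_0(x))<\infty$, and the conditional measure of $\mu$ on $W_0(x)$ is $T^p|_{W_0(x)}/m(W_0(x))$.

Here $x$ ranges over an invariant set of full measure. Define
$$\hat S_n=\int\frac{[\hat W_n(x)]}{m(W_n(x))}\,\mu(x)=d^{-pn}\hat f^n_*\hat S_0 .$$
By invariance, the conditional measure on $W_{n+1}(x)$ gives each atom $W_n(y)\subset W_{n+1}(x)$ the weight $m(W_n(y))/m(W_{n+1}(x))$. Therefore $\hat S_n$ is the restriction of $\hat S_{n+1}$ to the union of the sets $\hat W_n(y)$. Let $\hat S$ be the increasing limit. At this stage its mass might be infinite. Masses on $M$ are measured with $\alpha+\omega$.

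The following is the lifted form of an estimate in [Si] and [DT2].

**Lemma 2.1.** *Let $\chi$ be a test function on $W$, and let $0\le l\le p$. The currents $d^{-(p-l)n}\hat f^n_*(\chi\,T^l\wedge[\hat W])$ have bounded mass. If $l<p$ and $\chi$ is replaced by $d\chi$, $d^c\chi$ or $dd^c\chi$, the mass is $O(d^{-n/2})$.*

**Proof.** Let $\Omega^{(n)}=\hat f^{n*}(\alpha+\omega)$. On compact subsets of $\hat W$ this form has local psh potentials bounded by $Cd^n$, because $\log^+|f^n|+|J_n|\le Cd^n$ there. The Chern–Levine–Nirenberg inequality gives
$$\int_{\operatorname{supp}\chi}\beta^i\wedge T^l\wedge(\Omega^{(n)})^{p-l-i}\le Cd^{(p-l-i)n}.$$
The case $i=0$ handles $\chi$, and $i=1$ handles $dd^c\chi$. The Cauchy–Schwarz inequality between these two cases handles $d\chi$ and $d^c\chi$. ∎

**Proposition 2.2.** *The current $\hat S$ is closed, has finite mass, and satisfies $\hat f_*\hat S=d^p\hat S$ and $\mathrm{pr}_*\hat S=S$. The products $T^l\wedge\hat S$ may be computed leaf by leaf. In particular, $\hat\mu=T^p\wedge\hat S$ is the image of $\mu$ under $x\mapsto(x,E^u(x))$, and $\int J_1\hat\mu=\Lambda$.*

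**Proof.** The invariance is clear from the definition. Choose measurably on each atom $W_0(x)$ a test function $0\le\chi\le1$ with positive integral against $T^p$. Replace it by 0 on the atoms where $1/m$, the Lipschitz constant of $\chi$, or the constants of Lemma 2.1 exceed a fixed large number. Extend $\chi$ by zero outside the atoms. Then $c_\chi=\int\chi\mu>0$, and $\chi$ is uniformly Lipschitz along the leaves.

Put $\chi_N=\frac1N\sum_{n<N}\chi\circ f^{-n}$. By the ergodic theorem, $\chi_N(x)\to c_\chi$ for almost every $x$. Backward orbits in $W^u(x)$ are asymptotic in the leaf metric, so the convergence holds on all of $W^u(x)$.

Let $\Gamma_l$ be the product $T^l\wedge\hat S$ formed leaf by leaf. By Lemma 2.1, the currents $\chi_N\Gamma_l$ have bounded mass. Fatou's lemma shows that $\Gamma_l$ has finite mass, and then $\chi_N\Gamma_l\to c_\chi\Gamma_l$ by dominated convergence. For $l<p$ and test forms $\theta$ of the appropriate degrees, Stokes' theorem on the leaves gives
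$$\langle\Gamma_l,d(\chi_N\theta)\rangle=0,\qquad \langle\Gamma_{l+1},\chi_N\theta\rangle=\langle G\Gamma_l,dd^c(\chi_N\theta)\rangle .$$
The terms containing derivatives of $\chi_N$ tend to zero by Lemma 2.1. Hence $\Gamma_l$ is closed and $\Gamma_{l+1}=dd^c(G\Gamma_l)$.

The description of $\Gamma_p$ follows from (ii). The current $\mathrm{pr}_*\hat S$ is closed, has finite mass, and is supported on $K^-$, so it is a multiple of $S$. The multiple is 1 because $\Gamma_p$ has mass 1. ∎

**Remark.** The current $\hat S$ does not depend on the partition. Given two partitions, their common refinement gives a restriction of each of the two currents. This restriction already projects onto $S$, so it equals both.

By the Skoda–El Mir theorem, $\hat S$ extends by zero to a closed current on $\mathbf P^k\times\mathrm{Gr}$. Set
$$R=T^{p-1}\wedge\hat S,\qquad\sigma=\beta\wedge R .$$
Then $\hat f_*R=d\cdot R$ and $\hat f_*\kappa_{n+1}=d\cdot\kappa_n$. Over $U^+$ we have $dd^cG\wedge R=0$. On each $\hat W$, a smooth real $(1,1)$-form is locally bounded above and below by multiples of $\beta$. So the product of any smooth $(1,1)$-form with $R$ is absolutely continuous with respect to $\sigma$.

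## §3. Measures on the Level Sets

In this section we prove exponential estimates for the measures
$$\mu_t=dd^c\max(G,t)\wedge R\qquad(t>0).$$
The measure $\mu_t$ is supported on $\{G=t\}$, and $\hat f_*\mu_t=\mu_{dt}$.

If $h$ is smooth, convex and increasing, then $(dd^ch(G))^p=dd^c\tilde h(G)\wedge T^{p-1}$, where $\tilde h'=(h')^p$. Letting $h$ tend to $\max(\cdot,t)$ gives the first identity below. Writing $h$ as an average of the functions $\max(\cdot,t)$ gives the second, which holds over $U^+$:
$$\mu_t=(dd^c\max(G,t))^p\wedge\hat S,\qquad dG\wedge d^cG\wedge R=\int_0^\infty\mu_t\,dt.\tag{3.1}$$
Call a function *$\delta$-psh* if it is locally a difference of continuous psh functions. The function $\max(G,t)-G=(t-G)^+$ has compact support on $K^-$. So for $\delta$-psh $u$ on $M$ we have the Lelong–Jensen formula
$$\int u\,\mu_t-\int u\,\hat\mu=\int(t-G)^+dd^cu\wedge R .\tag{3.2}$$

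Call a continuous psh function $u$ on $\mathbf C^k$ *admissible* if $u-\frac12\log(1+|z|^2)$ extends continuously to a neighborhood of $I$. Then $dd^cu$ extends near $\overline{K^-}$ as a positive current with continuous potentials, cohomologous to $\alpha$. The product of $\hat S$ with $p$ such currents is a probability measure on $\mathbf P^k\times\mathrm{Gr}$.

**Lemma 3.1.** *Let $\nu,\nu'$ be the products of $\hat S$ defined by admissible functions $u_1,\dots,u_p$ and $u'_1,\dots,u'_p$, with $|u_i-u_i'|\le\epsilon$ on $K^-$. Suppose that near $\overline{K^-}\times\mathrm{Gr}$ the function $e^\psi$ is continuous and $dd^c\psi\ge-m(\alpha+T+\omega)$. Then for real $A$ and $B>0$,*
$$\nu\{\psi\le-A-B\}\le\nu'\{\psi<-A\}+Cm\epsilon/B,$$
*where $C$ depends only on $f$.*

**Proof.** Let $\theta=(\max(\psi,-A)-\max(\psi,-A-B))/B$. It suffices to bound $\int\theta(\nu-\nu')$. Write $\nu-\nu'=\sum dd^c(u_i-u_i')\wedge\Gamma_i$, where $\Gamma_i$ is now a product of $\hat S$ with $p-1$ admissible factors. Then
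$$\int\theta(\nu-\nu')=\sum\int(u_i-u_i')\,dd^c\theta\wedge\Gamma_i .$$
The measure $B\,dd^c\theta\wedge\Gamma_i$ is a difference of two positive measures, each of mass $m\int(2\alpha+\omega)\wedge\alpha^{p-1}\wedge\hat S$. ∎

Take $\psi=-G$ and $\nu'=\alpha^p\wedge\hat S$, and let $A,B\to\infty$. We see that these products have no mass at infinity. In particular, $\mu_t$ is a probability measure on $M$.

The next estimates are in the spirit of those of [DNS] for Monge–Ampère measures. What matters here is their uniformity in $t$ and $n$.

**Proposition 3.2.** *Let $Z$ be a proper algebraic subset of $I$, and let $t_1>0$. Then:*

(a) $\mu_t\{\operatorname{dist}(z,Z)<\delta\}\le C\delta^c$ *for all $t,\delta>0$;*

(b) $\mu_t\{w_n<-A\}\le Ce^{-cA}$ *for all $n\ge1$, $A>0$ and $0<t\le t_1$;*

(c) $(\alpha\wedge R)\{G>s\}\le Ce^{-cs}$ *for all $s>0$.*

**Proof.** Let $L>1$ bound the Fubini–Study norm of $Df$ near $\overline{K^-}$. Choose a linear map $\pi:\mathbf C^k\to\mathbf C^p$ with $\ker\pi\cap X=\{0\}$. Then $\log^+|\pi|-G$ is bounded on $K^-$. Choose a smooth radial psh function $\ell$ on $\mathbf C^p$ that is constant for $|y|\le\frac12$ and equals $\log|y|$ for $|y|\ge2$. The function
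$$u=t+d^{-N}\ell\big(e^{-d^Nt}\,\pi\circ f^N\big)$$
is admissible, and $|u-\max(G,t)|\le Cd^{-N}$ on $K^-$. Put $\mu_{t,N}=(dd^cu)^p\wedge\hat S$. On its support, $|G-t|\le Cd^{-N}$.

The current $d^{-pN}(\pi f^N)_*S=\pi_*S$ is closed of degree zero, hence constant. So the image of $\mu_{t,N}$ under $[\pi f^N]$ is the unitarily invariant probability measure on $\mathbf P^{p-1}$.

(a) We may assume that $Z\ne\emptyset$, so $p\ge2$, and that $\delta$ is small. Homogeneous equations for $Z$ in $\mathbf P^k$ give a quasi-psh function $\psi$ with
$$c\operatorname{dist}(\cdot,Z)^a\le e^\psi\le C\operatorname{dist}(\cdot,Z).$$
With $r=C\delta^{1/a}$, Lemma 3.1 gives
$$\mu_t\{\operatorname{dist}(z,Z)<\delta\}\le\mu_{t,N}\{\operatorname{dist}(z,Z)<r\}+Cd^{-N}.$$
The $r$-neighborhood of $Z$ is covered by $Cr^{-2(p-2)}$ balls of radius $2r$ centered on $Z$. Take the largest $N$ with $L^{(p-1)N}\le r^{-1/2}$. The first $N$ images of these balls stay near $I$, and $[\pi f^N]$ maps each ball into one of radius $CL^Nr$. The total volume of the images is at most $CL^{2(p-1)N}r^2\le Cr$. Since $d^{-N}\le Cr^c$, this proves (a).

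(b) Let $N\ge n$. On each leaf, at points of the support of $\mu_{t,N}$, we have
$$(dd^cu)^p\le Ce^{2J_N-2pd^Nt}\beta^p\le Ce^{2w_N}\beta^p\le Ce^{2w_n+C(N-n)}\beta^p .$$
This support lies in $\{G\le t_1+C\}$, where $\beta^p\wedge\hat S$ has finite mass. Lemma 3.1, with $\psi=w_n$ and $m=pd^n$, gives
$$\mu_t\{w_n\le-A-1\}\le Ce^{-2A+C(N-n)}+Cd^{n-N}.$$
Take $N-n$ to be the integer part of a small multiple of $A$.

(c) Along $\Pi-I^+$, the differential $Df$ takes values in $T\Pi$, and $f|_\Pi$ has rank at most $p-1$. Thus $\bigwedge^pDf^2$, computed on $\mathbf P^k$, vanishes there. Consequently
$$\int_{\{G>d^2s\}}\alpha^p\wedge S=d^{-2p}\int_{\{G>s\}}f^{2*}\alpha^p\wedge S\le Ce^{-2s}.$$
Apply Lemma 3.1 with $\psi=-G$ and
$$\nu'=\alpha\wedge(d^{-N}f^{N*}\alpha)^{p-1}\wedge\hat S\le L^{2pN}\alpha^p\wedge\hat S .$$
This gives $(\alpha\wedge R)\{G\ge s+1\}\le CL^{2pN}e^{-cs}+Cd^{-N}$. Take $N$ to be the integer part of a small multiple of $s$. ∎

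We can now compare the unstable Jacobian with the Jacobian at infinity. Put $\Delta=w_1\circ\hat f-j$.

**Proposition 3.3.** *The integrals $\int\psi_1\mu_t$ and $\int\psi_2\mu_t$ are bounded for $t>0$. For $t$ in a compact subset of $(0,\infty)$,*
$$\int|\Delta\circ\hat f^n|\,\mu_t\le Ce^{-cd^n}.\tag{3.3}$$
*Finally,*
$$\lim_{t\to\infty}\int w_1\,\mu_t=\log d+\Lambda_\infty .\tag{3.4}$$

**Proof.** Lemma 1.2 and Proposition 3.2(a) give
$$\mu_t\{\psi_2<-A\}\le Ce^{-cA}\qquad(t>0).\tag{3.5}$$
By (1.2), $\psi_1$ and $\psi_2$ are therefore uniformly integrable with respect to the measures $\mu_t$.

By (1.3), $|e^\Delta-1|\le Ce^{-G-w_1-\psi_2}$. So on $\{G=t\}$ we have $|\Delta\circ\hat f^n|\le Ce^{-d^nt/2}$, unless $\psi_2\circ f^n<-d^nt/4$ or $w_1\circ\hat f^n<-d^nt/4$. The first exceptional set has measure at most $Ce^{-cd^n}$, by (3.5) at level $d^nt$. On the second, $w_{n+1}<Cn-d^nt/4$, so Proposition 3.2(b) gives the same bound. Since $|\Delta\circ\hat f^n|\le Cd^n$ throughout, (3.3) follows.

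The currents $dd^c\max(G,t)\wedge S$ on $\mathbf P^k$ are positive and closed, of bidimension $(p-1,p-1)$ and mass 1. Their supports shrink to the irreducible variety $I$ as $t\to\infty$, so they converge to $[I]/\deg I$. Multiplying by $T^{p-1}$ gives $\mathrm{pr}_*\mu_t\to\mu_\infty$. By uniform integrability, $\int j\,\mu_t\to\int j\,\mu_\infty$. Now (3.3) shows that $\int w_1\mu_{d^{n+1}t}-\int j\,\mu_{d^nt}\to0$ uniformly for $1\le t\le d$. Lemma 1.2 gives (3.4). ∎

## §4. The Critical Measure and the Integral Formula

We show that $\mathrm{pr}_*\kappa_n$ converges by showing that suitable potentials converge in $L^1(\sigma)$. By a *slab* we mean a compact set
$$Y=(K^-\cap\{t_0\le G\le t_1\})\times\mathrm{Gr},\qquad0<t_0<t_1 .$$
Constants may now depend on $Y$. The first lemma passes from the level sets to $\sigma$. It is a quantitative form of the fact that $\mathbf C^k$ contains no compact curves.

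**Lemma 4.1.** *Let $Y'$ be the slab defined by $[t_0/2,2t_1]$. For every $\delta$-psh function $u$ on $M$,*
$$\int_Yu^+\sigma\le C\Big(\int_{Y'}u^-\sigma+\sup_{t_0/2\le t\le2t_1}\int|u|\,\mu_t+(dd^cu\wedge R)^+(Y')\Big).$$

**Proof.** Choose a smooth function $0\le\rho\le1$ supported in $(t_0/2,2t_1)$ and equal to 1 on $[t_0,t_1]$. Let $\zeta=\rho(G)^2|z|^2$. Expand $dd^c\zeta\wedge R$, using $dd^cG\wedge R=0$, and apply Cauchy–Schwarz to the cross terms. On $Y'$ we get
$$\big|dd^c\zeta\wedge R-\rho(G)^2\sigma\big|\le\tfrac12\rho(G)^2\sigma+C\,dG\wedge d^cG\wedge R .$$
Hence
$$\tfrac12\int_Yu^+\sigma-\tfrac32\int_{Y'}u^-\sigma-C\int_{Y'}|u|\,dG\wedge d^cG\wedge R\le\int u\,dd^c\zeta\wedge R=\int\zeta\,dd^cu\wedge R .$$
Now use (3.1). ∎

**Lemma 4.2.** *Let $Z$ be a proper algebraic subset of $I$. For all $n\ge0$ and $\delta>0$:*

(a) $\int_Yf^{n*}\alpha\wedge R\le Ce^{-cd^n}$;

(b) $\sigma(Y\cap\{\operatorname{dist}(f^nz,Z)<\delta\})\le C(\delta^c+e^{-cd^n})$;

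(c) $\int_Y|\psi_2\circ f^n|^2\sigma\le C$.

**Proof.** The image of $f^{n*}\alpha\wedge R$ under $\hat f^n$ is $d^n\alpha\wedge R$. So (a) follows from Proposition 3.2(c).

Choose a smooth function $0\le\theta\le1$ on $\mathbf P^k$ that equals 1 within distance $\delta$ of $Z$, vanishes beyond distance $2\delta$, and satisfies $dd^c\theta\le C\delta^{-2}\alpha$. Apply Lemma 4.1 to $\theta\circ f^n$. By (a) and Proposition 3.2(a), the measure in (b) is at most $C\delta^c+C\delta^{-2}e^{-cd^n}$. This proves (b), with a smaller $c$, when $\delta\ge e^{-cd^n/4}$. Smaller values of $\delta$ follow by monotonicity.

On $Y$ we have $|\psi_2\circ f^n|\le Cd^n$. Together with (b) and Lemma 1.2, this gives $\sigma(Y\cap\{|\psi_2\circ f^n|>A\})\le Ce^{-cA}$ for all $A$ and $n$. This implies (c). ∎

**Lemma 4.3.** *The measure $\lambda^*=\kappa_0+\sum_{n\ge0}|dd^c(j\circ f^n)\wedge R|$ is finite on each slab, and there it is absolutely continuous with respect to $\sigma$.*

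**Proof.** Let $i=1$ or $2$. Over $U^+$, the measure $\nu=dd^c\psi_i\wedge R=dd^c\log\|A_i\|\wedge R$ is positive. By (3.2), $G_*\nu$ is the second derivative of $\Psi(t)=\int\psi_i\mu_t$ on $(0,\infty)$. So $\Psi$ is convex, and it is bounded by Proposition 3.3. Therefore
$$\int G\,\nu=\int_0^\infty t\,\Psi''=\Psi(0+)-\Psi(\infty)<\infty .$$
The map $\hat f^n$ carries $G\,dd^c(\psi_i\circ f^n)\wedge R$ to $G\nu$, and the sets $\hat f^nY$ have bounded overlap. This gives finiteness. Absolute continuity follows from the last paragraph of §2. ∎

Define
$$\phi_n=w_{n+1}-\sum_{i<n}j\circ f^i=w_1+\sum_{i<n}\Delta\circ\hat f^i .$$
Over $U^+$ we have
$$\kappa_{n+1}=dd^c\phi_n\wedge R+\lambda_n,\qquad\lambda_n=\kappa_0+\sum_{i<n}dd^c(j\circ f^i)\wedge R .\tag{4.1}$$
By Lemma 4.3, the measures $\lambda_n$ converge in mass on slabs, and $|\lambda_n|\le\lambda^*$.

Put $h_n=e^{\phi_n}$. Then
$$h_{n+1}-h_n=\exp\Big(w_n-\sum_{i<n}j\circ f^i\Big)\cdot\big(e^{w_2-j}-e^{w_1}\big)\circ\hat f^n .$$
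Let $b_n=C_0(n+1)+\sum_{i\le n}|\psi_2\circ f^i|$, where $C_0$ is large and depends only on $f$. By (1.2) and (1.3), over $K^-$ we have
$$|h_{n+1}-h_n|\le e^{b_n-d^nG},\qquad|\phi_n-w_{n+1}|\le b_n .\tag{4.2}$$

**Proposition 4.4.** *On each slab, $\phi_n$ converges $\sigma$ almost everywhere, and $\sup_n|\phi_n|$ is $\sigma$-integrable.*

**Proof.** Let $n(z)$ be the least nonnegative integer such that $b_n(z)\le d^nt_0/2$ for all $n\ge n(z)$. Lemma 4.2(c) and Chebyshev's inequality give
$$\sigma(Y\cap\{n(z)>n\})\le C(n+1)^2d^{-2n}.$$
So $d^{n(z)}$ is integrable on $Y$. Wherever $n(z)<\infty$, (4.2) shows that $h_n$ has a limit $h=e^\phi\ge0$, with
$$|h_n-h|\le Ce^{-d^nt_0/2}\qquad(n\ge n(z)).\tag{4.3}$$
Also $|\phi_n|\le Cd^n$ on $Y$, by (1.2). It follows that $\phi_n\le Cd^{n(z)}$ for every $n$. Thus $\sup_n\phi_n^+$ is integrable on every slab.

Apply Lemma 4.1 to $u=-\phi_n$. The first term on the right is bounded by what we have just proved. The second is bounded by (3.3). The third is bounded because $-dd^c\phi_n\wedge R\le\lambda^*$, by (4.1). Hence $\sup_n\int_Y|\phi_n|\sigma<\infty$, and $\phi$ is integrable by Fatou's lemma.

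Let $n\ge n(z)$. If $h_n\ge h/2$, then $\phi_n\ge\phi-\log2$. Otherwise (4.3) gives $h\le Ce^{-d^nt_0/2}$, so $|\phi_n|\le Cd^n\le C(1+|\phi|)$. Thus $|\phi_n|\le C(d^{n(z)}+|\phi|)$ for every $n$. ∎

**Theorem 4.5.** *The measures $\mathrm{pr}_*\kappa_n$ converge on $U^+$ to a locally finite positive measure $\mu_c$, and $G\mu_c$ is invariant.*

**Proof.** For a test function $\xi$ on $U^+$, (4.1) gives
$$\int\xi\,\kappa_{n+1}=\int\phi_n\,dd^c\xi\wedge R+\int\xi\,\lambda_n .$$
Since $|dd^c\xi\wedge R|\le C\sigma$, both terms converge. A limit of positive measures in the sense of distributions is a locally finite positive measure. From $\hat f_*\kappa_{n+1}=d\cdot\kappa_n$ we get $f_*\mu_c=d\cdot\mu_c$, so $G\mu_c$ is invariant. ∎

**Theorem 4.6.** *Formula (0.2) holds.*

**Proof.** Let $H(t)=\int(t-G)^+\kappa_0-pt$. Since $\hat f^n_*\kappa_n=d^n\kappa_0$, we have
$$\int(t-G)^+\kappa_n=H(d^nt)+pd^nt .$$
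So on $(0,\infty)$ the measure $G_*\kappa_n$ is the second derivative of $t\mapsto H(d^nt)$. Apply (3.2) to $J_1$, for which $dd^cJ_1\wedge R=\kappa_1-\kappa_0$. This gives
$$H(t)-H(d\cdot t)=\Lambda-\int w_1\,\mu_t .\tag{4.4}$$

Choose a smooth nondecreasing function $\eta$ that vanishes near 0 and equals 1 near $\infty$. Put $\rho_0(t)=\eta(t)-\eta(t/d)$ and $\eta_1=(t\eta)''$. Then $\eta_1$ has compact support in $(0,\infty)$ and integral 1. Integrating by parts twice, we obtain
$$\int G\rho_0(G)\,\kappa_n=\int\eta_1(t)\big(H(d^nt)-H(d^{n+1}t)\big)\,dt .$$
By (4.4) and (3.4), the right side tends to $\Lambda-\log d-\Lambda_\infty$. The left side tends to $\int G\rho_0(G)\mu_c$. Since $\sum_{n\in\mathbf Z}\rho_0(d^nt)=1$ and $G\mu_c$ is invariant, this equals $\int_{\{1\le G<d\}}G\mu_c$. ∎

**Corollary 4.7.** *We have $\Lambda\ge\log d+\Lambda_\infty\ge\frac{p+1}2\log d$. The first inequality is an equality exactly when $\mu_c=0$. If primes denote the objects attached to $f^{-1}$, then*
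$$\log|\det Df|=\log\frac d{d'}+\Lambda_\infty-\Lambda_\infty'+\int_{\{1\le G^+<d\}}G^+\mu_c-\int_{\{1\le G^-<d'\}}G^-\mu_c' .$$

**Proof.** Use (0.2), Lemma 1.1, and the relation $\Lambda-\Lambda'=\log|\det Df|$. ∎

## §5. Super-stable Tangencies

In this section we prove Theorem B. The function $h=\lim h_n$ need not be continuous. We therefore find closed sets on which it is continuous and which carry almost all of every $\kappa_n$.

Let $Z=g(Z_0)$. For $N\ge2$, put
$$\Omega_N=\{z\in K^-\cap U^+:\ \operatorname{dist}(f^nz,Z)\ge e^{-n}\ \text{ for all }n\ge N\}.$$
This set is closed in $U^+$, and we use the same symbol for its preimage in $M$. Since $f$ is Lipschitz near $I$, Lemma 1.2 gives
$$\psi_2\circ f^n\ge-Cn\quad\text{on }\Omega_N\qquad(n\ge N-1),\tag{5.1}$$
with $C$ independent of $N$. So $b_n\le C_N(n+1)^2$ on $\Omega_N\cap Y$. By (4.2),
$$|h_n-h|\le C_Ne^{-cd^n}\quad\text{on }\Omega_N\cap Y.\tag{5.2}$$
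In particular, $h$ is continuous on $\Omega_N$.

**Lemma 5.1.** *If $z\in\Omega_N$, then $\dim E^{ss}(z)=q$. If also $h(z,E)=0$, then $E\cap E^{ss}(z)\ne0$.*

**Proof.** Constants here may depend on $z$. Let $s_1(n)\ge\dots\ge s_k(n)$ be the singular values of $B_n=e^{-(d^n-1)G(z)}Df^n_z$. The matrix $B_{n+1}B_n^{-1}$ is bounded, and it lies within $Ce^{-cd^n}$ of a matrix of rank at most $p$. Hence $s_1(n)\le C^n$ and $s_{p+1}(n)\le Ce^{-cd^n}$.

For large $m$, (1.2) and (5.1) give a coordinate $p$-plane $E'$ with $h_0(f^mz,E')\ge e^{-Cm}$. By (4.2) and (5.1),
$$\sum_n|h_{n+1}-h_n|(f^mz,E')\le Ce^{-cd^m}.$$
So for a fixed large $m$, the sequence $h_n(f^mz,E')$ is bounded away from zero. By (4.2) again, $\|\bigwedge^pB_n\|\ge e^{-Cn^2}$, and therefore $s_p(n)\ge e^{-Cn^2}$.

We now follow Raghunathan's proof of the Oseledets theorem [Ra]. Let $V_n$ be the span of the right singular vectors belonging to the $q$ smallest singular values. For a unit vector $\tau\in V_n$,
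$$s_p(n+1)\operatorname{dist}(\tau,V_{n+1})\le|B_{n+1}\tau|\le Cs_{p+1}(n),$$
where the distance is Euclidean. So $V_n$ converges to a $q$-plane $V$ at the rate $e^{-cd^n}$. For unit $\tau\in V$ we get $|B_n\tau|\le Ce^{-cd^n}$. For $\tau$ in a compact set disjoint from $V$ we get $|B_n\tau|\ge e^{-Cn^2}$. Since $\log|f^nz|=d^nG(z)+O(1)$, this shows that $V=E^{ss}(z)$.

If $E\cap V=0$, it follows that $\phi_n(z,E)\ge-Cn^2$. Then $h(z,E)\ne0$ by (5.2). ∎

Write $f^{n*}\alpha\wedge R=r_n\sigma$. On $\Omega_N$ the integral bound of Lemma 4.2(a) becomes a pointwise bound.

**Lemma 5.2.** *For $n\ge N$ we have $r_n\le Ce^{-cd^n}$ almost everywhere on $\Omega_N\cap Y$, with constants independent of $N$.*

**Proof.** Pull back (1.5) by $f^{n-2}$. Using (5.1) and $r_{n-2}\le CL^{2n}$, we get $r_n\le e^{Cn}(r_{n+1}+e^{-cd^n})$ for $n\ge N$. Iteration gives
$$r_n\le\sum_{l\ge n}e^{Cl^2-cd^l}+\liminf_{l\to\infty}e^{Cl^2}r_l .$$
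By Lemma 4.2(a), $\sum e^{Cl^2}r_l$ is integrable on $Y$. So the last term vanishes almost everywhere. ∎

**Theorem 5.3.** *Every cluster value of $\kappa_n$ on $U^+\times\mathrm{Gr}$ is carried by $\bigcup_N(\Omega_N\cap\{h=0\})$.*

**Proof.** Fix a test function $\xi\ge0$ on $U^+$ and a slab $Y$ containing the part of its support over $K^-$. We first show that
$$\delta_N:=\sup_{n\ge1}\int_{M-\Omega_N}\xi\,\kappa_n\longrightarrow0\qquad(N\to\infty).\tag{5.3}$$

Choose smooth functions $0\le\theta_l\le1$ on $\mathbf P^k$ with $\|\theta_l\|_{C^2}\le Ce^{2l}$, equal to 0 within distance $e^{-l}$ of $Z$ and to 1 beyond distance $2e^{-l}$. Put $\Theta_{N,m}=\prod_{l=N}^m\theta_l\circ f^l$. As $m\to\infty$, these functions decrease to a function $\Theta_N$ that vanishes on $Y-\Omega_N$. By Lemma 4.2(b) and the Borel–Cantelli lemma, $\Theta_N\to1$ $\sigma$ almost everywhere on $Y$.

Define $\Omega_{N,m}$ in the same way as $\Omega_N$, using only the indices between $N$ and $m$. Let $\epsilon_N=\sum_{l\ge N}e^{2l}\sqrt{r_l}$. This function lies in $L^2(\sigma|_Y)$ by Lemma 4.2(a). The product rule and Cauchy–Schwarz give
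$$\big|dd^c(\xi(1-\Theta_{N,m}))\wedge R\big|\le C\big(1-\Theta_N+(\epsilon_N+\epsilon_N^2)\mathbf 1_{\Omega_{N,m}}\big)\,\sigma|_Y .$$
Test (4.1) against $\xi(1-\Theta_{N,m})$, and let $m\to\infty$ with $n$ fixed. Dominated convergence applies because $\phi_n$ is bounded on $Y$. On $\Omega_N\cap Y$ we have $\epsilon_N\le Ce^{-cd^N}$ by Lemma 5.2. With $\Phi=\sup_n|\phi_n|$, we obtain
$$\int\xi(1-\Theta_N)\kappa_{n+1}\le C\int_Y(1-\Theta_N)(\lambda^*+\Phi\sigma)+Ce^{-cd^N}\int_Y\Phi\,\sigma .$$
Lemma 4.3 and Proposition 4.4 now give (5.3).

Next fix $N$ and $\epsilon>0$. On $Y\cap\Omega_N\cap\{h>\epsilon\}$, the estimates (5.2), (4.2) and (1.2) give $w_1\circ\hat f^n=w_{n+1}-w_n\ge-C_Nn^2$ for large $n$. Pulling back (1.4) by $\hat f^n$, we get on this set
$$\kappa_{n+1}\le e^{C_Nn^2}\big(f^{n*}\alpha\wedge R+e^{-2d^nt_0}\kappa_n\big).$$
The mass of the right side tends to zero, by Lemma 4.2(a) and Theorem 4.5.

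The set $O=(U^+\times\mathrm{Gr})-(\Omega_N\cap\{h\le\epsilon\})$ is open. So every cluster value $\kappa$ satisfies $\int_O\xi\kappa\le\delta_N$. Let $\epsilon\to0$ and then $N\to\infty$. ∎

Cluster values exist because $\mathrm{Gr}$ is compact. Each is supported on $\operatorname{supp}\hat S$ and projects to $\mu_c$. Thus Theorem B follows from Theorem 5.3 and Lemma 5.1.

## §6. Critical Points on Disks

Throughout this section $p=1$, so $I$ is a point and $R=\hat S$. We identify $\mu_c$ with the measure of [BS] and prove (0.3).

Let $\pi:\mathbf C^k\to\mathbf C$ be as in §3. Locally uniformly on $U^+$, the functions $d^{-n}\log|\pi f^n|$ converge to $G$, and the maps $f^n/\pi f^n$ converge to a nonzero constant vector. Thus $G$ is pluriharmonic on $U^+$. Differentiating both limits, we find that
$$J_n-d^nG-n\log d\longrightarrow\varphi+\text{const},\qquad\varphi(z,[v])=\log\frac{|\partial G_z(v)|}{|v|}.\tag{6.1}$$
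Near $I$ we have $T=0$, so $j$ is smooth there, and $j(I)=\log d$ by Lemma 1.2. Hence $\sum(j\circ f^n-\log d)$ converges uniformly on slabs. By Proposition 4.4, the convergence (6.1) holds in $L^1(\sigma)$ on slabs.

Put $\varphi_\epsilon=\frac12\log(e^{2\varphi}+\epsilon^2)$ and $\omega_\epsilon=\omega+dd^c\varphi_\epsilon\ge0$. For a test function $\xi$ on $U^+$, we conclude that
$$\int\xi\,\mu_c=\int\xi\,\kappa_0+\int\varphi\,dd^c\xi\wedge\hat S=\lim_{\epsilon\to0}\int\xi\,\omega_\epsilon\wedge\hat S .\tag{6.2}$$

Let $D$ be a connected smooth complex curve meeting $K^+$. Then $G$ is nonconstant on each component of $D\cap U^+$. Write $[\operatorname{Crit}_D]$ for the zero divisor of $\partial(G|_D)$ on $D\cap U^+$. On $\hat D$, over $U^+$, we have
$$\omega+dd^c\varphi=[\operatorname{Crit}_D]=\lim_{\epsilon\to0}\omega_\epsilon .$$
For a test function $\chi\ge0$ on $D$, put $c_\chi=\int_D\chi T$ and $\Sigma_n=d^{-n}\hat f^n_*(\chi[\hat D])$.

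**Lemma 6.1.** *We have $\beta\wedge\Sigma_n\to c_\chi\sigma$ on $M$, and $\mathrm{pr}_*(\omega_\epsilon\wedge\Sigma_n)\to c_\chi\mathrm{pr}_*(\omega_\epsilon\wedge\hat S)$ on $U^+$.*

**Proof.** By Lemma 2.1, the cluster values $\Sigma$ of $\Sigma_n$ are closed and have uniformly bounded mass. By (i), they project to $c_\chi S$.

For a continuous $(1,1)$-form $\theta$ on $\mathbf C^k$, the identity $\theta\wedge\Sigma=(\theta|_E/\beta|_E)\,\beta\wedge\Sigma$ holds for lifted curves and passes to the limit. Disintegrate $\beta\wedge\Sigma$ over $c_\chi\beta\wedge S$. The identity shows that over almost every $z$, the orthogonal projections onto the lines $E$ average to the projection onto the tangent of the unstable manifold through $z$. A projection of rank one is not a nontrivial average of such projections, so the conditional measure is a point mass. Therefore $\theta\wedge\Sigma=c_\chi\theta\wedge\hat S$. Taking $\theta=\beta$ gives the first statement.

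Taking $\theta=dd^c\xi$ and integrating by parts, we see that the measure
$$\nu_\Sigma=\mathrm{pr}_*\big(\omega\wedge(\Sigma-c_\chi\hat S)\big)$$
does not change when a smooth form $dd^cu$ is added to $\omega$. For each $m$ we can write $\Sigma=d^{-m}\hat f^m_*\Sigma'$, where $\Sigma'$ is another cluster value. Since $\hat f^{m*}\omega=\omega+dd^cJ_m$, we get $\nu_\Sigma=d^{-m}f^m_*\nu_{\Sigma'}$. This has mass $O(d^{-m})$, so $\nu_\Sigma=0$. The second statement follows by taking $u=\varphi_\epsilon$ over $U^+$. ∎

**Theorem 6.2.** *For every test function $\rho$ on $(0,\infty)$,*
$$\lim_{n\to\infty}d^{-n}\int\chi\,\rho(d^nG)\,[\operatorname{Crit}_D]=c_\chi\int\rho(G)\,\mu_c .$$

**Proof.** We may assume that $\rho\ge0$ and that $\chi$ is supported in a coordinate disk $D'\Subset D$. The parts of the curves $f^nD'$ where $G\in\operatorname{supp}\rho$ lie in a fixed compact subset of $U^+$. Let $\xi\ge0$ be a test function on $U^+$ equal to 1 near this set.

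Put $y=\varphi_\epsilon-\varphi\ge0$. On $D'$, identified with its lift, define $u_n=d^{-n}(\rho(G)y)\circ\hat f^n$, extended by zero on $K^+$. Then
$$dd^cu_n=d^{-n}\hat f^{n*}\big(\rho(G)\omega_\epsilon+\mathcal E\big)-d^{-n}\rho(d^nG)[\operatorname{Crit}_D],\tag{6.3}$$
where $\mathcal E$ collects the terms in which $\rho(G)$ is differentiated.

Let $a_\epsilon=\epsilon^2/(\epsilon^2+e^{2\varphi})$. On a lifted curve, treating $(1,1)$-forms as densities, we have
$$|dG|\le Ce^\varphi\sqrt\beta,\qquad ye^{2\varphi}\le\epsilon^2,\qquad e^\varphi|dy|=a_\epsilon|de^\varphi|\le Ca_\epsilon\sqrt{\beta+\omega}.$$
Therefore $|\mathcal E|\le C\xi\big(\epsilon^2\beta+a_\epsilon\sqrt{\beta(\beta+\omega)}\big)$. By Cauchy–Schwarz and Lemmas 2.1 and 6.1,
$$\limsup_{n\to\infty}\ d^{-n}\int\chi\,\hat f^{n*}|\mathcal E|\le C\epsilon^2+C\Big(\int\xi a_\epsilon^2\,\sigma\Big)^{1/2}.\tag{6.4}$$
The right side tends to zero with $\epsilon$, since $\varphi>-\infty$ almost everywhere for $\sigma$.

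We claim that for fixed $\epsilon$, $u_n\to0$ in $L^1_{loc}(D')$. By (6.3) and Lemma 2.1, $dd^cu_n\le\nu_n$ for positive measures $\nu_n$ of bounded mass on $D'$. Let $P_n$ be the logarithmic potential of $\nu_n$. Every subsequence has a further subsequence along which $P_n\to P$ in $L^1$ and almost everywhere. The functions $P_n-u_n$ are subharmonic and uniformly bounded above. At each point, $u_n=0$ for all large $n$, so $P_n-u_n\to P$ almost everywhere. By compactness of subharmonic functions, this convergence holds in $L^1_{loc}$. This proves the claim.

Thus $\int\chi\,dd^cu_n\to0$. Integrate (6.3) against $\chi$ and let $n\to\infty$, using Lemma 6.1. Then let $\epsilon\to0$, using (6.2) and (6.4). ∎

**Proof of Theorem C.** The transverse integral of the unstable critical points is the increasing limit $\tilde\mu_c$ of the measures
$$\mu_c^{(n)}=\int\frac{[\operatorname{Crit}_{W_n(x)}]}{m(W_n(x))}\,\mu(x)=d^{-n}f^n_*\mu_c^{(0)} .$$
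Since $\mathrm{pr}_*\hat S=S$, the weights here are the transverse measure of $S$. So for $k=2$, $\tilde\mu_c$ is the measure defined in [BS, §5].

By (6.2) and Fatou's lemma, $\mu_c^{(n)}\le\mu_c$, and hence $\tilde\mu_c\le\mu_c$. Now apply Theorem 6.2 in $W^u(x)$, with functions $\chi$ increasing to the indicator of $W_0(x)$. Fatou's lemma gives $\int\rho(G)\tilde\mu_c\ge\int\rho(G)\mu_c$ for every test function $\rho\ge0$. These integrals are finite, so $\tilde\mu_c=\mu_c$.

Finally, take $\rho(t)=t\rho_0(t)$ in Theorem 6.2, with $\rho_0$ and $\eta$ as in the proof of Theorem 4.6. We get
$$\int\chi\,G\,\rho_0(d^nG)[\operatorname{Crit}_D]\longrightarrow c_\chi(\Lambda-\log d).$$
Summing over $1\le n\le m$ gives
$$\int\chi\,G\,\eta(d^mG)[\operatorname{Crit}_D]=m\,c_\chi(\Lambda-\log d)+o(m).$$
The indicator of $\{G>t\}$ lies between two functions $\eta(d^mG)$ with $m=\log(1/t)/\log d+O(1)$. This gives (0.3). ∎

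## Appendix: Sharpness of the Lower Bound

Let $P:\mathbf C^p\to\mathbf C^p$ be a homogeneous lift of a Lattès map of $\mathbf P^{p-1}$ of degree $d$; for $p=1$ take $P(x)=x^d$. All exponents of a Lattès map equal $\frac12\log d$. By [BJ], the exponents of the equilibrium measure $\mu_P$ therefore have sum $\frac{p+1}2\log d$. For $a\ne0$, the map
$$f_a(x,y)=(P(x)+ay,\ ax)$$
is a regular automorphism of $\mathbf C^{2p}$ with $I^-=\Pi\cap\{y=0\}$.

**Proposition A.1.** *We have $\Lambda(f_a)\to\frac{p+1}2\log d$ as $a\to0$.*

**Proof.** We use the usual upper semicontinuity argument (compare [Du, §2.2]). Take $r$ large and $0<|a|\le\frac12$. Then $f_a^{-1}$ maps $\{|y|>\max(|x|,r)\}$ into itself and at least doubles $|y|$. The complement $V$ of this region is forward invariant and contains $K_a^-$.

On $V$, the function $\log^+|f_a|-d\log^+|(x,y)|$ is bounded uniformly in $a$. So $G_a^+$ converges locally uniformly on $V$ to the Green function of $P$. Also
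$$K_a^-=f_a(K_a^-)\subset\{|y|\le C|a|(1+|x|)\},$$
so $S_a\to[y=0]$. Hence $\mu_a\to\mu_P$, with supports in a fixed compact set.

By subadditivity, $\Lambda(f_a)\le\int\log\|\bigwedge^pDf_a\|\,\mu_a$. The integrand is jointly upper semicontinuous, and at $a=0$ it equals $\log|\det DP|$. Thus $\limsup\Lambda(f_a)\le\frac{p+1}2\log d$. Corollary 4.7 gives the opposite bound. ∎
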